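\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Genus zero simple knots and balanced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\bf Abstract.} We give a short proof of the Greene--Liang--Luecke classification of simple knots in lens spaces with a longitudinal surgery to $S^1\times S^2$. The same argument treats the non-prime surgeries. It rests on Haken's lemma and the description of the primitive elements in a free group of rank two.

\section{Introduction}\label{sec:intro}

Split a lens space of order $p>1$ into two solid tori. A knot that meets each of them in one boundary-parallel arc is a \emph{$(1,1)$-knot}. It is \emph{simple} if the two arcs can be placed in meridian disks whose boundaries cross only $p$ times. Simple knots are in bijection with the non-zero homology classes, so a list of simple knots is a list of lens spaces and classes. They originate in Berge's work on lens space surgeries \cite{Berge}.

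Greene, Liang, and Luecke \cite{GLL} recently determined which simple knots have planar rational Seifert surfaces. In this paper we give a short, elementary proof of their main theorem, which concerns surgeries to $S^1\times S^2$, together with its non-prime companion.

We write $K(\lambda)$ for the surgery on $K$ with slope $\lambda$, and call $\lambda$ \emph{longitudinal} if it meets the meridian once. Diffeomorphisms may reverse orientation. A knot $K$ in a lens space of order $p$ has \emph{type $(p,m,\kappa)$} if the cores of the two solid tori can be ordered and oriented so that their homology classes $\mu,\mu'$ satisfy
\[\mu'=m\mu,\qquad \pm[K]=\kappa\mu.\]
The lens space is then $L(p,m)$, and a simple knot is determined up to diffeomorphism by its type.

A lens space with a longitudinal surgery to $S^1\times S^2$ bounds a rational homology ball. Lisca \cite{Lisca} found all the lens spaces that bound such balls, and Rasmussen noticed that each of them has such a surgery \cite[Section 1.5]{Greene}. Baker, Buck, and Lecuona \cite{BBL} constructed further knots and conjectured that the resulting list was complete. Their list, reproduced in \cite[Theorem 1.4]{GLL}, is the one in the following theorem.

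\begin{thm}[Spherical Theorem; {\cite[Theorem 1.5]{GLL}}]\label{thm:spherical}
Suppose that a simple knot $K$ in a lens space, or more generally a $(1,1)$-knot, has a longitudinal surgery to $S^1\times S^2$. Then $K$ has type $(n^2,m,\kappa)$, where $n$ and $d$ are integers of either sign and one of the following holds:
\begin{enumerate}
\item $m=dn+1$, $\gcd(d,n)=1$, and $\kappa\in\{n,dn\}$;
\item $m=dn+1$, $\gcd(d,n)=2$, and $\kappa=n$;
\item $m=d(n-1)$, $d$ divides $2n+1$, and $\kappa\in\{n,dn\}$; or
\item $m=d(n-1)$, $d$ is an odd divisor of $n-1$, and either $\kappa\in\{n,dn\}$, or $\kappa=2n$ and $n=1-2d$.
\end{enumerate}
\end{thm}

\begin{remark}
The case of the lens spaces in (1) and (2) is due to Cebanu \cite{Cebanu}. The proof in \cite{GLL} follows a Seifert surface through a family of Heegaard tori, estimates the growth of its level arcs, and compares the estimates with each of Lisca's families. It is completed by an Alexander polynomial calculation and a computer check for $|n|\le 600$. That paper also reports a second, machine-generated proof of similar length.
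\end{remark}

In the second theorem, the \emph{$(q,q)$-torus knot} is the curve on the Heegaard torus that winds $q$ times around each solid torus. The order $q$ of $[K]$ is also the number of boundary components of the Seifert surface \cite[Lemma 2.13]{CG}.

\begin{thm}[Non-prime theorem; {\cite[Theorem 1.2]{GLL}}]\label{thm:nonprime}
Suppose that a simple knot $K$ of order $q>1$ has a planar rational Seifert surface whose slope $\lambda$ is longitudinal, and that $K(\lambda)$ is not prime. Then there are integers $k>1$ and $0<d<q$, with $\gcd(d,q)=1$, such that $K(\lambda)\cong(S^1\times S^2)\#L(k,1)$ and $K$ has type $(kq^2,kdq+1,\kappa)$, where either
\begin{enumerate}
\item $\kappa=kdq$; or
\item $\kappa=kq$, and $K$ is a $k$-fold cable of the $(q,q)$-torus knot.
\end{enumerate}
\end{thm}

Planar Seifert surfaces of non-longitudinal slope are handled by a brief application of \cite{CGLS} (see \cite[Theorem 1.1]{GLL}), and we do not revisit them. Conjecturally, every knot in a lens space with a longitudinal surgery to $S^1\times S^2$ is simple. Baldwin and Sivek \cite{BS} have proved this for $p<36$.

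Our proof takes place in the surgered manifold. There the dual knot lies on a genus two Heegaard surface and is primitive on both sides. Haken's lemma gives a non-separating reducing curve $c$, and primitivity forces the dual knot to cross $c$ in one direction only. Its return map to $c$ exchanges at most four intervals, and the two primitive words are balanced codings of this map. A comparison of return times then produces the list. We use neither Lisca's theorem, nor Floer homology, nor a computer, nor any result of \cite{GLL}.

Several ingredients have been used before. The passage between $(1,1)$-knots and doubly primitive curves is Berge's \cite{Berge}, and the cases with $b=1$ below run parallel to his classification of surgeries in solid tori \cite{BergeTorus}. Constraining curves on a genus two handlebody by the form of primitive words is a standard technique; see \cite{BergePairs,CK}. From \cite[Sections 3 and 5]{GLL} we borrow the ideas of weighting arcs in a twice-punctured torus, of reading off $[K]$ from the weights, and of treating two isotopy classes of arcs separately. The arcs there lie on a Seifert surface, in a Heegaard torus of the lens space. The arcs here are pieces of the dual knot, and their weights are all $0$ or $1$, so nothing needs to be estimated.

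\subsection{Outline of the paper}
Section~\ref{sec:setup} constructs the reducing curve and shows that the dual knot crosses it coherently. Section~\ref{sec:weights} weights the resulting arcs and describes the return map. Section~\ref{sec:two} treats the case of two isotopy classes of arcs and proves Theorem~\ref{thm:nonprime}. Section~\ref{sec:proof} deduces Theorem~\ref{thm:spherical} from a combinatorial statement, the Exchange Theorem, which is proved in Section~\ref{sec:return}.

\section*{AI Methodology}
This paper was written by an AI system. No step of the argument depends on a machine computation.

\section{Setup and definitions}\label{sec:setup}

We rely on two classical theorems.

\begin{thm}[Haken \cite{Haken}]\label{thm:haken}
Every Heegaard surface of a closed, orientable, reducible $3$-manifold contains an essential simple closed curve that bounds a disk on each side.
\end{thm}

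An element of a free group is \emph{primitive} if it belongs to a basis.

\begin{thm}[Nielsen \cite{Nielsen}, Osborne--Zieschang \cite{OZ}; see also {\cite[Section 3]{KR}}]\label{thm:primitive}
A primitive element of the free group $\langle s,w\rangle$, with exponent sum $q>0$ in $s$ and exponent sum $a$ in $w$, is conjugate to the Christoffel word
\[\prod_{i=0}^{q-1}s\,w^{\lfloor (i+1)a/q\rfloor-\lfloor ia/q\rfloor}.\]
\end{thm}

From now on, $K$ is a $(1,1)$-knot in a lens space $L=V_\alpha\cup V_\beta$ of order $p$, the slope $\lambda$ is longitudinal, and $K(\lambda)$ contains a non-separating sphere. This covers both theorems, since a planar Seifert surface caps off to such a sphere.

Removing an open neighborhood of $K$ from $V_\alpha$ and $V_\beta$ leaves genus two handlebodies $H_\alpha$ and $H_\beta$, which meet in a twice-punctured torus $T$. The rest of the boundary of each handlebody is an annulus whose core is a meridian of $K$. Since $\lambda$ is longitudinal, the surgery solid torus is a product between these two annuli. Collapsing it identifies the annuli and gives a Heegaard splitting
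\[K(\lambda)=H_\alpha\cup_\Sigma H_\beta.\]
Let $J$ be the core of the annulus $\Sigma-T$. The disks that make the two arcs of $K$ boundary-parallel each meet $J$ once. Hence $J$ is primitive in both $\pi_1(H_\alpha)$ and $\pi_1(H_\beta)$.

Let $c\subset\Sigma$ be a curve given by Theorem~\ref{thm:haken}. If $c$ separates, then the splitting is a connected sum of two genus one splittings. One summand has infinite first homology, so its two meridians are isotopic, and we replace $c$ by this common meridian. Thus we may take $c$ to be non-separating. Isotope it to meet $J$ minimally.

Cutting $H_\alpha$ and $H_\beta$ along the disks bounded by $c$ gives two solid tori. They form a Heegaard splitting of a manifold $N$ with
\[K(\lambda)\cong(S^1\times S^2)\#N.\]
The Heegaard torus $F$ of $N$ is obtained by cutting $\Sigma$ along $c$ and shrinking the two boundary circles to points $A$ and $B$. Choose meridians $\alpha,\beta\subset F-\{A,B\}$ of the two solid tori, and regard them as curves in $\Sigma-c$. Orient all curves, and define intersection numbers
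\[q=J\cdot c\ge0,\qquad a=J\cdot\alpha,\qquad b=J\cdot\beta,\qquad k=|\alpha\cdot\beta|.\]
The disks bounded by $c$ and $\alpha$ are dual to a basis $s,w$ of $\pi_1(H_\alpha)$, in which $J$ has exponent sums $q$ and $a$. Thus $\gcd(a,q)=1$, and likewise $\gcd(b,q)=1$.

Let $\mu_\alpha,\mu_\beta\in H_1(L)$ be the classes of the cores of $V_\alpha,V_\beta$.

\begin{lem}\label{lem:homology}
We have $p=kq^2$. For suitable orientations of $K$ and the cores, every $\gamma\in H_1(\Sigma)$ satisfies
\begin{equation}\label{eq:homology}
\bigl(\gamma\cdot(q\alpha-ac)\bigr)\mu_\alpha-\bigl(\gamma\cdot(q\beta-bc)\bigr)\mu_\beta=(\gamma\cdot J)[K].
\end{equation}
In particular, $b[K]=\pm kq\mu_\alpha$, and $[K]$ has order $q$.
\end{lem}

\begin{proof}
The solid torus $V_\alpha$ has a meridian disk that misses $K$. Its boundary is a non-separating curve on $\Sigma$ that is null-homologous in $H_\alpha$ and disjoint from $J$. Its class is therefore a primitive combination of $\alpha$ and $c$ orthogonal to $J$, namely $\pm(q\alpha-ac)$. Likewise $V_\beta$ has meridian $\pm(q\beta-bc)$. Intersecting the two meridians gives $p=kq^2$.

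The two terms on the left of \eqref{eq:homology} are the images of $\gamma$ under the inclusions of $\partial H_\alpha$ and $\partial H_\beta$ in $L$. These inclusions agree on $T$, and the two images of an arc that crosses the annulus $\Sigma-T$ together form a longitude of $K$. This proves \eqref{eq:homology}. Taking $\gamma=c$ gives $q[K]=0$. Taking $\gamma=\beta$ gives $b[K]=\pm kq\mu_\alpha$, which has order $q$.
\end{proof}

It follows that $k,q>0$, and that $N\cong S^3$ exactly when $k=1$. We assume from now on that $q>1$. This is a hypothesis of Theorem~\ref{thm:nonprime}, and in Theorem~\ref{thm:spherical} it follows from $k=1$ and $p>1$.

\begin{lem}\label{lem:coherent}
All intersections of $J$ with $c$ have the same sign.
\end{lem}

\begin{proof}
The arcs of $J-c$ are the edges of a graph in $F$ whose two vertices $A$ and $B$ have equal valence. We must show that it has no loops. Suppose otherwise. Then there are loops at both vertices.

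A loop cannot bound a disk that misses the other vertex, because $|J\cap c|$ is minimal. It cannot bound a disk that contains the other vertex either, since a loop at that vertex would then bound a disk of the first kind. So all loops are essential in $F$. Every loop at $A$ is disjoint from every loop at $B$, so all loops have the same slope. As $k\ne0$, this slope differs from one of $\alpha$ and $\beta$, say from $\alpha$.

Read $J$ as a cyclic word in $s,w$. Each point of $J\cap c$ contributes $s^{\pm1}$, and each edge contributes $w^i$, where $i$ is its algebraic intersection number with $\alpha$. The subwords $s^{\pm1}w^is^{\mp1}$ are those that come from loops, and they have $i\ne0$. The word is therefore cyclically reduced and contains both $s$ and $s^{-1}$. This contradicts Theorem~\ref{thm:primitive}, because conjugate cyclically reduced words are cyclic permutations of one another.
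\end{proof}

\section{Weighting the arcs of $J$}\label{sec:weights}

Number the $q$ points of $J\cap c$ by $\Z/q$, consecutively along $c$ in either direction. We write $[i,j)$ for the interval $\{i,\dots,j-1\}$. Let $e_u$ be the arc of $J-c$ that starts at $u$, and let $f(u)$ be its endpoint. Since $J$ is connected, $f$ is a cyclic permutation of $\Z/q$. The \emph{weights} of $e_u$ are
\[x(u)=e_u\cdot\alpha,\qquad y(u)=e_u\cdot\beta.\]

Push $e_u$ slightly off $J$ and close it up by an arc of $c$. The resulting curve has intersection numbers $1$, $x(u)$, $y(u)$ with $c$, $\alpha$, $\beta$. It meets $J$ only along the closing arc, with intersection number $\pm(f(u)-u)$ modulo $q$, where the sign does not depend on $u$. After reversing $K$ if necessary, \eqref{eq:homology} gives
\begin{equation}\label{eq:arc}
(qx(u)-a)\mu_\alpha-(qy(u)-b)\mu_\beta=(f(u)-u)[K]\qquad\text{for all }u.
\end{equation}

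\begin{defin}
Let $f$ be a cyclic permutation of a set with $q$ elements. A subset $S$ with $0<|S|<q$ is \emph{balanced} for $f$ if some bijection of the set with $\Z/q$ carries $S$ to an interval and $f$ to the rotation by $\pm|S|$.
\end{defin}

The sign is immaterial. If $S$ is balanced, then so is its complement, and $|S|$ is prime to $q$.

By sliding $\alpha$ across $A$ we can add any multiple of $c$ to its class in $H_1(\Sigma)$, and the same goes for $\beta$. So we may assume that $0<a,b<q$. By Lemma~\ref{lem:coherent}, $J$ reads $\prod_i s\,w^{x(f^i(0))}$ in $\pi_1(H_\alpha)$, and this is a cyclic permutation of the word in Theorem~\ref{thm:primitive}. The $i$th exponent of that word is $1$ if $ia\in[q-a,q)$ modulo $q$, and $0$ otherwise. The same applies in $H_\beta$. Hence all weights are $0$ or $1$, and
\[X=\{u:x(u)=1\},\qquad Y=\{u:y(u)=1\}\]
are balanced sets for $f$, of sizes $a$ and $b$.

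The remaining choices allow three \emph{moves}, after each of which the formulas above hold for the new data. We may interchange $X$ and $Y$. We may replace either set by its complement, since a meridian in the class $c-\alpha$ gives the weights $1-x(u)$. And we may renumber $\Z/q$ by a rotation or reflection.

Call $x(u)y(u)\in\{00,10,11,01\}$ the \emph{label} of $u$. A \emph{block} is a non-empty set consisting of all points with a given label.

\begin{lem}\label{lem:blocks}\hfill
\begin{enumerate}
\item The blocks correspond to the isotopy classes of the arcs $e_u$. Each block is an interval, on which $f$ is a translation.
\item The map $f$ reverses the cyclic order of the blocks.
\item If there are at least three blocks, then $k=1$. If there are four, then the blocks $00$ and $11$ are not adjacent.
\end{enumerate}
\end{lem}

\begin{proof}
Intersection with $\alpha$ and $\beta$ embeds $H_1(F)$ in $\Z^2$ as a subgroup of index $k$. Two arcs $e_u,e_v$ form a simple closed curve in $F$, whose image in $\Z^2$ is the difference of their labels. This curve bounds a disk, so that the arcs are parallel, exactly when the labels agree. A block is thus the set of starting points of a band of parallel, coherently oriented arcs. Since $\Sigma$ is orientable, this gives (1).

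Suppose that $f$ preserved the cyclic order of three points in different blocks. The union of their arcs would have a pair of pants as its neighborhood in $F$. The three boundary curves would be disjoint and essential, hence parallel, and so their classes could not sum to zero. This gives (2).

The differences of any three labels generate $\Z^2$, so three blocks force $k=1$. With four blocks, the curve formed by arcs labeled $00$ and $11$ has intersection number $\pm2$ with the curve formed by arcs labeled $10$ and $01$. These curves meet only at $A$ and $B$, so they cross at both points. This gives (3).
\end{proof}

We can therefore always number $\Z/q$ so that the blocks that are present occur in the order $10,11,01,00$, starting from $0$. Then
\[X=[0,a),\qquad Y=[z-b,z),\qquad Z:=X\cup Y=[0,z).\]
The map $\sigma(u)=u+bx(u)-ay(u)$ fixes every point outside $Z$ and rearranges the blocks inside $Z$ in the reverse order, so that
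\[\sigma(Y)=[0,b),\qquad \sigma(X)=[z-a,z).\]
By Lemma~\ref{lem:blocks}, $f\sigma^{-1}$ preserves the cyclic order of $\Z/q$. It is therefore the rotation $R$ by some $r\in\Z/q$. That is,
\begin{equation}\label{eq:exchange}
f(u)=R\sigma(u)=u+r+bx(u)-ay(u).
\end{equation}

\section{Two isotopy classes of arcs}\label{sec:two}

There are at least two blocks, since $0<a<q$. In this section we settle the case of exactly two, which includes all the non-prime surgeries.

\begin{thm}\label{thm:two}
If there are exactly two blocks, then $N\cong L(k,1)$, and $K$ has type $(kq^2,kdq+1,\kappa)$ with $0<d<q$, $\gcd(d,q)=1$, and $\kappa\in\{kq,kdq\}$.
\end{thm}

We need to know which intervals are balanced for a rotation. The answer appears, in terms of primitive words, in \cite[Section 2]{CK}.

\begin{lem}\label{lem:rotation}
Suppose that an interval $S\subset\Z/q$ of size $a$ is balanced for the rotation by $r$. Then $a=1$, or $a=q-1$, or $r\equiv\pm a\pmod q$.
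\end{lem}

\begin{proof}
The bijection in the definition conjugates one cyclic rotation to another, so it has the form $u\mapsto hu+h'$ with $hr\equiv\pm a$ and $0<h<q$. It carries $S$ to an interval $I$, and $S+1$ to $I+h$. Hence
\[1=|S\setminus(S+1)|=|I\setminus(I+h)|=\min\{a,\,q-a,\,h,\,q-h\}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The set $Y$ is either $X$ or its complement, so after moves $X=Y$ and $a=b\le q/2$. Arcs from the two blocks form a curve $\gamma\subset F$ with $\gamma\cdot\alpha=\gamma\cdot\beta=1$. Thus $\beta=\alpha\pm k\gamma$ in $H_1(F)$, and $N\cong L(k,1)$.

By \eqref{eq:exchange}, $f$ is the rotation by $r$, so $\gcd(r,q)=1$. Applying \eqref{eq:arc} to the two blocks gives
\[a(\mu_\beta-\mu_\alpha)=r[K],\qquad q(\mu_\beta-\mu_\alpha)=0.\]
Hence $\mu_\beta-\mu_\alpha$ has order $q$ in $H_1(L)\cong\Z/kq^2$. This means that $\mu_\beta=(kdq+1)\mu_\alpha$ with $0<d<q$ and $\gcd(d,q)=1$. By Lemma~\ref{lem:rotation}, either $a=b=1$ or $r\equiv\pm a$. In the first case, $\pm[K]=kq\mu_\alpha$ by Lemma~\ref{lem:homology}. In the second, $\pm[K]=\mu_\beta-\mu_\alpha=kdq\mu_\alpha$.
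\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonprime}]
Since $K(\lambda)$ is not prime, $k>1$. By Lemma~\ref{lem:blocks}(3) there are two blocks, and Theorem~\ref{thm:two} applies. It remains to recognize the simple knot with $\kappa=kq$ as a cable.

Put $m=kdq+1$. Write the Heegaard torus of $L$ as $\R^2/\Lambda$, where
\[\Lambda=\{(i,j)\in\Z^2: i+mj\equiv0\ (\mathrm{mod}\ kq^2)\}\]
and the coordinate axes cover the two meridians. The vector $\ell=(q,-q)$ is primitive in $\Lambda$ and represents the $(q,q)$-torus knot. The function $i+j$ fibers the torus over $\R/kq\Z$ with fiber $\ell$, so a two-sided collar of the torus fibers over an annulus.

The simple knot $K$ consists of the segments from $(0,0)$ to $(kq,0)$ and from $(0,kq)$ to $(0,0)$, with their interiors pushed to opposite sides of the torus. Each segment runs once around $\R/kq\Z$. Thus $K$ projects to the boundary of a bigon in the annulus, which is embedded except that its two corners coincide. After a small isotopy that rounds off one corner, $K$ projects homeomorphically onto the boundary of a disk. The preimage of this disk is a solid torus with core $\ell$. The knot $K$ lies on its boundary and is homologous in the collar to $(kq,-kq)=k\ell$. So $K$ is a $k$-fold cable of $\ell$.
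\end{proof}

\section{Proof of Theorem~\ref{thm:spherical} (Spherical Theorem)}\label{sec:proof}

The remaining cases are governed by the following result. Its proof, in Section~\ref{sec:return}, uses only the form \eqref{eq:exchange} of the cyclic permutation $f$ and the fact that $X$ and $Y$ are balanced.

\begin{thm}[Exchange Theorem]\label{thm:exchange}
Suppose that there are at least three blocks. After moves, one of the following holds, where $\epsilon$ and $\eta$ denote signs $\pm1$:
\begin{enumerate}[label=(\alph*)]
\item $a=b=1$ and $\gcd(r,q)=2$;
\item $b=1$, $r\equiv2\epsilon a$, and $\epsilon q-1=ad$ for an odd integer $d$;
\item $b=1$, $r\equiv\epsilon a$, and $a$ is a divisor of $2q-\epsilon$ or an odd divisor of $q+\epsilon$; or
\item $r\equiv a$, $a=2b+\eta$, and $q=4b+\eta$.
\end{enumerate}
\end{thm}

For an example of (d), take $q=7$, $r=3$, $X=\{0,1,2\}$, and $Y=\{1,2\}$. Then $f$ is the cycle $(0\,5\,1\,3\,6\,2\,4)$, and the calculation below gives the type $(49,-18,14)$.

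\begin{proof}[Proof of Theorem~\ref{thm:spherical}]
Here $k=1$ and $p=q^2$. If there are two blocks, Theorem~\ref{thm:two} gives conclusion (1). Otherwise, apply Theorem~\ref{thm:exchange} and substitute \eqref{eq:exchange} in \eqref{eq:arc}. Both sides become affine functions of the label $(x,y)$, and they agree at three corners of the unit square. So their coefficients agree:
\begin{equation}\label{eq:relations}
q\mu_\alpha=b[K],\qquad q\mu_\beta=a[K],\qquad b\mu_\beta-a\mu_\alpha=r[K].
\end{equation}
When $b=1$, these give
\[[K]=q\mu_\alpha,\qquad \mu_\beta=(a+rq)\mu_\alpha.\]

In case (a), $K$ has type $(q^2,rq+1,q)$. This is conclusion (2).

In case (b), put $n=\epsilon q$, so that $ad=n-1$ and $\mu_\beta=a(1+2n)\mu_\alpha$. Since
\[d(n-1)\cdot a(1+2n)=(n-1)^2(1+2n)\equiv1\pmod{n^2},\]
we have $\mu_\alpha=d(n-1)\mu_\beta$ and $\pm[K]=dn\mu_\beta$. This is conclusion (4).

In case (c), put $n=-\epsilon q$ and $d=-a$. Then $\mu_\beta=d(n-1)\mu_\alpha$ and $\pm[K]=n\mu_\alpha$, and $d$ is a divisor of $2n+1$ or an odd divisor of $n-1$. This is conclusion (3) or (4).

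In case (d), $q$ and $a$ are odd and $2a=q+\eta$. By \eqref{eq:relations}, $\eta[K]=2q\mu_\beta$ and $a\mu_\alpha=(b-q)\mu_\beta$. Moreover,
\[4(b-q)=-(3q+\eta)\equiv-(q+\eta)^3=-8a^3\pmod{q^2},\]
so $\mu_\alpha=-2a^2\mu_\beta$. Put $n=-\eta q$ and $d=\eta a$. Then $n=1-2d$ and $d(n-1)=-2a^2$. This is conclusion (4) with $\kappa=2n$.
\end{proof}

\section{Return times}\label{sec:return}

In this section we prove the Exchange Theorem. For $u\in S\subset\Z/q$, the \emph{$S$-gap} at $u$ is the least $i>0$ with $f^i(u)\in S$, and we put $f_S(u)=f^i(u)$. The first return map $f_S$ is a cyclic permutation of $S$.

\subsection{Two facts about rotations}

\begin{lem}\label{lem:twogap}
Let $1<a<q$ be coprime integers and let $\epsilon=\pm1$. Write $q=t'a+\epsilon j$ with $0<j<a$, and put $t=t'+\epsilon$. Under the rotation of $\Z/q$ by $\epsilon a$, a point $v\in[0,a)$ first returns to $[0,a)$ at the residue of $v-j$ modulo $a$. It does so at time $t$ if $v<j$, and at time $t'$ if $v\ge j$.

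Consequently, if $S$ is balanced and $|S|=a>1$, then the $S$-gaps take exactly the two values $\lfloor q/a\rfloor$ and $\lfloor q/a\rfloor+1$, and the points with a given gap form a balanced set for $f_S$.
\end{lem}

\begin{proof}
An orbit lands in $[0,a)$ exactly once on each circuit of $\Z/q$. So the first return is at the time $i$ for which the integer $v+\epsilon(ia-q)$ lies in $[0,a)$. This integer is $v-j$ when $i=t'$, and $v-j+a$ when $i=t$. The consequence follows because $[0,j)$ and its complement are balanced for the rotation of $\Z/a$ by $-j$.
\end{proof}

The second fact is the three-gap theorem for return times \cite{Slater}. We include the proof for a finite circle.

\begin{lem}\label{lem:threegap}
Let $R$ be the rotation of $\Z/q$ by $r$, and let $Z=[0,z)$. Let $t$ and $t'$ be the least positive integers such that
\[tr\equiv\Delta,\qquad t'r\equiv-\Delta'\qquad\text{for some }\Delta,\Delta'\in[0,z).\]
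Under $R$, a point $v\in Z$ first returns to $Z$ at time $t$ if $v<z-\Delta$, at time $t'$ if $v\ge\Delta'$, and at time $t+t'$ otherwise. If $t\ne t'$ and the third case does not occur, then $\Delta+\Delta'=z$.
\end{lem}

\begin{proof}
At the stated time, $v$ has moved to $v+\Delta$, $v-\Delta'$, or $v+\Delta-\Delta'$, respectively, and this point lies in $Z$. Suppose that $v$ reaches $v+e\in[0,z)$ at an earlier time $i>0$.

In the first case, $e<0$ by the choice of $t$. Then $(t-i)r\equiv\Delta-e\in[0,z)$, contrary to that choice. The second case is symmetric. In the third case we may assume by symmetry that $e\ge0$. Then $e<z-v\le\Delta$, so $i>t$, and $(i-t)r\equiv-(\Delta-e)$ contradicts the choice of $t'$.

Under the hypotheses of the last sentence, $[0,z-\Delta)$ and $[\Delta',z)$ partition $Z$.
\end{proof}

Recall that $f=R\sigma$, where $\sigma$ preserves $Z=X\cup Y$ and is the identity elsewhere. So the first return of $u$ to $Z$ under $f$ has the same time and place as the first return of $\sigma(u)$ under $R$.

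\subsection{Reduction to nested intervals}

\begin{lem}\label{lem:reduction}
Suppose that there are at least three blocks. After moves, either (a) or (b) of Theorem~\ref{thm:exchange} holds, or else
\begin{equation}\label{eq:nested}
Y\subsetneq X,\qquad b\le q-a,\qquad r\equiv\epsilon a\quad\text{for some }\epsilon=\pm1.
\end{equation}
\end{lem}

\begin{proof}
Use moves to arrange that $b\le a\le q/2$, and put $g=\lfloor q/a\rfloor\ge2$. By Lemma~\ref{lem:twogap}, every $X$-gap is $g$ or $g+1$, and every $Y$-gap is at least $g$. (A one-point set has the single gap $q$.) In particular,
\begin{equation}\label{eq:sum}
\text{the sum of two $X$-gaps is never an $X$-gap.}
\end{equation}
Let $t,t',\Delta,\Delta'$ be as in Lemma~\ref{lem:threegap}.

\medskip
\noindent{\bf Case I: $Y\subset X$.}
There are three blocks, so $Y\ne X$ and $a>1$. Here $Z=X$. Thus $t$ and $t'$ are $X$-gaps, and $t+t'$ is not, by \eqref{eq:sum}. The $X$-gaps take two consecutive values, so $t-t'=\epsilon=\pm1$. Then $\epsilon r\equiv\Delta+\Delta'=a$, and \eqref{eq:nested} holds.

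\medskip
\noindent{\bf Case II: the set $P=Y\setminus X=[a,z)$ is non-empty.}
We first claim that
\begin{equation}\label{eq:claim}
f_Z(Y)\subset X.
\end{equation}
Suppose instead that $u\in Y$ and $f_Z(u)=f^i(u)\in P$. Then $i$ is a $Y$-gap, so $i\ge g$, and the points $f(u),\dots,f^i(u)$ avoid $X$. At most $g$ consecutive points of an orbit avoid $X$, so both $u$ and $f^{i+1}(u)$ lie in $X$. Thus $X$ meets both $Y$ and $f(Y)$.

Now the reflection $v\mapsto z-1+r-v$ carries $X$ to $f(X)$ and $Y$ to $f(Y)$. All $X$-gaps and $Y$-gaps are at least $2$, so each of the intervals $X$ and $Y$ is disjoint from its mirror image. Each therefore lies strictly on one side of the axis of reflection. Hence $X$ cannot meet both $Y$ and its mirror image. This proves \eqref{eq:claim}.

Under $R$, the point $z-1-\Delta$ first returns at $z-1\in P$. By \eqref{eq:claim} it does not lie in $\sigma(Y)=[0,b)$, so
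\[b<z-\Delta.\]
It follows that every point of $Y$ has $Z$-gap $t$, and that $f_Z(Y)=[\Delta,\Delta+b)$. By \eqref{eq:claim} again, $\Delta+b\le a$. In particular $P\subset[\Delta,z)$, so each point of $P$ is also reached at time $t$ after the preceding visit to $Z$. Both the preceding and the following visit lie in $X$, by \eqref{eq:claim}. Therefore $2t$ is an $X$-gap, and by \eqref{eq:sum}, $t$ is not.

A point of $X\cap Y$ would have $X$-gap $t$, so $X\cap Y=\emptyset$ and $z=a+b$. The point $0\in X$ has $\sigma(0)=b<z-\Delta$, so it first returns to $Z$ at time $t$, at the point $\Delta+b$. This point cannot lie in $X$. Hence
\[\Delta=a-b,\qquad z-\Delta=2b.\]
We now know how $f_Z$ acts. It sends $[0,b)$ onto $Y$ in time $t$, it sends $Y$ into $X$ in time $t$, and it sends each point of $[b,a)$ into $X$ in time $t'$ or $t+t'$. There are three possibilities.

Suppose that $a=b$. Then all $X$-gaps equal $2t$, so $a=1$ and $q=2t$. Since $\Delta=0$, the order of $r$ in $\Z/q$ is $t$. This is (a).

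Suppose that $a>b$ and $t=1$. Then $r\equiv a-b$, so $f$ translates $X$ by $a$. Replace $X$ by its complement, which has size $q-a$ and properly contains $Y$. The old $X$ becomes the block $00$, on which $f$ is the translation by $-(q-a)$. After renumbering, the new data satisfy \eqref{eq:nested}.

Suppose that $a>b$ and $t\ge2$. The $X$-gap at $a-1$ is $t'$, so $t+t'$ is not an $X$-gap. The two values of the $X$-gaps are thus $2t$ and $t'$, and $t'=2t-\epsilon\ge3$ for some $\epsilon=\pm1$. Every $Y$-gap is congruent to $2t$ modulo $t'$, so no two $Y$-gaps differ by $1$. Lemma~\ref{lem:twogap} forces $b=1$. Summing the $X$-gaps gives $q=2t+(a-1)t'=at'+\epsilon$. Finally, $\Delta'=z-\Delta=2$, so
\[\epsilon r=(2t-t')r\equiv2\Delta+\Delta'=2a.\]
This is (b), with $d=\epsilon t'$.
\end{proof}

\subsection{When $Y\subset X$}

The next lemma completes the proof of the Exchange Theorem.

\begin{lem}\label{lem:nested}
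If \eqref{eq:nested} holds, then so does (c) or (d) of Theorem~\ref{thm:exchange}.
\end{lem}

\begin{proof}
Let $j,t,t'$ be as in Lemma~\ref{lem:twogap}. Thus $t-t'=\epsilon$, $q=jt+(a-j)t'$, and $j\equiv\epsilon q\pmod a$ is prime to $a$. On $X=Z=[0,a)$, the map $\sigma$ adds $b$ modulo $a$. Identify $X$ with $\Z/a$ using the coordinate $v=\sigma(u)$. In this coordinate,
\[Y=[0,b),\qquad f_X(v)=v+b-j.\]
Call an application of $f_X$ a \emph{step}. A step from $[0,j)$ takes time $t$, and a step from $[j,a)$ takes time $t'$. Since $X$ is balanced for $f$, the second part of Lemma~\ref{lem:twogap} shows that $[0,j)$ is balanced for $f_X$. As $b\not\equiv0\pmod a$, Lemma~\ref{lem:rotation} gives
\begin{equation}\label{eq:three}
j=1,\qquad\text{or}\qquad j=a-1,\qquad\text{or}\qquad b\equiv2j\pmod a.
\end{equation}

Suppose that $b=1$. Since $f_X$ is cyclic, $1-j$ is a unit modulo $a$, so $j\ne1$. If $j=a-1$, then $a$ is odd and divides $q+\epsilon$. If $2j\equiv1$, then $a$ divides $2q-\epsilon$. This is (c).

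Now let $b\ge2$, so that the $Y$-gaps take exactly two consecutive values. By \eqref{eq:three}, one of the following three cases occurs.

\medskip
\noindent{\bf Case I: $j=1$ or $b=2j$.}
One step carries $[0,j)\subset Y$ to $[b-j,b)\subset Y$, so $j$ of the $Y$-gaps equal $t$. The other $b-j$ are multiples of $t'$, and one of them is at least $2t'$ because $Y\ne X$. We have $t'\ge2$, since $t'=1$ would give $t=2$ and $q-a=j<b$. Now $2t'\le t+1\le t'+2$ forces $t'=2$, $t=3$, and $\epsilon=1$. The other $b-j$ gaps then all equal $4$, and counting steps gives $a=j+2(b-j)$. If $b=2j$, this says $a=3j$, so $j=1$ in any event. Hence $a=2b-1$ and $q=4b-1$. This is (d) with $\eta=-1$.

\medskip
\noindent{\bf Case II: $b=2j-a$.}
Here $Y\subset[0,j)$, and one step carries $[j,a)$ onto $[b,j)$. So a step from $Y$ takes time $t$, and the steps from outside $Y$ come in consecutive pairs of total time $t'+t$. All $Y$-gaps are then congruent modulo $t+t'\ge3$, a contradiction.

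\medskip
\noindent{\bf Case III: $j=a-1$.}
Each step adds $b+1$, and only the step from $a-1$ takes time $t'$. We have $t\ge2$, since $t=1$ would give $q-a=1<b$. Of the $b$ trips from one point of $Y$ to the next, exactly one passes through $a-1$. If it has $h'$ steps, then it takes time $h't-\epsilon$. The times of the other $b-1$ trips are multiples of $t$, so they all equal $ht$ for a single $h$. Thus
\begin{equation}\label{eq:last}
(h'-h)t-\epsilon=\pm1.
\end{equation}

A step of length $b+1$ jumps over $Y$ only when it starts at $a-1$. Hence the exceptional trip goes twice around $\Z/a$, and the others go once. That is,
\[h(b+1)=a+e,\qquad h'(b+1)=2a+e',\]
where $e$ and $e'$ are the displacements of these trips within $[0,b)$. The $b$ displacements sum to zero, so $e'=-(b-1)e$. Since $|e'|\le b-1$, we get $|e|\le1$ and
\[(h'-h)(b+1)=a-be>0.\]
Now \eqref{eq:last} forces $h'-h=1$, $t=2$, and $\epsilon=1$. So $a=b+1+be$. We cannot have $e=-1$, because $a>1$. We cannot have $e=0$, because $f_X$ is not the identity. Hence $a=2b+1$ and $q=2(a-1)+1=4b+1$. This is (d) with $\eta=1$.
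\end{proof}

\end{document}
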